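\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\NN{\mathbb N}
\newcommand\PP{\mathcal P}
\newcommand\tr{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Time and band limiting for matrix valued functions]{Time and band limiting for matrix valued functions: \\ a short proof of the commutation property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Gr\"unbaum, Pacharoni and Zurri\'an showed that the integral operator of time and band limiting for a $2\times2$ weight of Gegenbauer type commutes with an explicit second order differential operator. We give a short, self-contained proof. It rests on one integration by parts and on the inspection of one leading coefficient, and it needs no formula for the orthogonal polynomials.
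\end{abstract}

\maketitle

\section{Introduction}

Suppose that a signal is known to live on a bounded set, and that only a noisy portion of its Fourier transform can be measured. Which features of the signal can be recovered?

\medskip
The answer lies in the eigenfunctions of an integral operator. These are hard to compute directly, because the eigenvalues cluster. Slepian, Landau and Pollak got around the difficulty by means of a differential operator that commutes with the integral one, see \cite{SP61,LP61}. Commuting operators were later found for expansions on spheres \cite{GLP82} and in classical orthogonal polynomials \cite{G83}.

\medskip
Gr\"unbaum, Pacharoni and Zurri\'an carried this over to matrix valued functions on the sphere in \cite{GPZ15,GPZ17}. The main theorem of \cite{GPZ17} says that, for a certain $2\times 2$ weight $W$, an explicit second order differential operator $\tilde D$ is symmetric and commutes with the time and band limiting operator $S$:
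$$\tilde D\,S=S\,\tilde D.$$

We prove this theorem here, for the same operator and all values of the parameters, from two observations. First, multiplying the unknown function by $\left(\begin{smallmatrix}x&-1\\-1&x\end{smallmatrix}\right)$ turns $\tilde D$ into a \emph{scalar} Sturm--Liouville operator plus a symmetric potential. This makes $\tilde D$ symmetric on the whole interval and on the truncated one at the same time. Second, $\tilde D$ preserves the polynomials of degree at most $N$, where $N$ is the truncation level, as one sees by applying it to $x^N$.

\medskip
The proof in \cite{GPZ17} starts from a differential operator $D$ having the orthogonal polynomials as eigenfunctions \cite{PZ16}. It also uses their norms, their three term recursion, the Christoffel--Darboux identity and a family of differentiation formulas.

The simplest earlier proof we know is the later one by the same authors \cite[Sections 3 and 4.2]{GPZ20}. It takes from \cite{PZ16} a symmetric operator $D$ with eigenvalues $\Lambda_w$, and finds a constant matrix $M$ for which $\big(M-x(\Lambda_{N+1}+\Lambda_N)\big)W$ is symmetric. The commuting operator is assembled from $D$, $x$ and $M$. Its symmetry on the truncated interval comes from the symmetry equations and boundary conditions for matrix operators. Its block tridiagonal action on the polynomials is then analyzed with the recursion and the eigenvalues. The argument below has no use for $D$, its symmetry, its eigenvalues, the matrix $M$, the recursion or the symmetry equations, and it quotes no result in their place. The method of \cite{GPZ20} does apply to other weights, and a still more general theory, based on Darboux transformations, is given in \cite{CGYZ23}.

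\medskip
Several of the ideas we use are due to others. Making an operator commute with each of the two truncations separately goes back to Perline \cite{P87}; see also \cite{W92,GVZ18,GPZ20}. For scalar weights, the passage from symmetry and an invariant space of polynomials to commutation appears in \cite[Section 2.3]{CG26} and \cite[Section 2]{T26}, and Theorem \ref{thm-kernel} and its corollary are the matrix form of that step. Factoring a matrix weight in order to test symmetry is a technique of Dur\'an and Gr\"unbaum \cite{DG04}, and the factorization of this particular $W$ reflects its origin in spherical functions \cite{TZ14,PZ16}. Our contribution is the Sturm--Liouville form \eqref{SL} of $\tilde D$, which lets the scalar argument run with no input from the theory of the matrix polynomials.

\section{Preliminaries}

All matrices are real of size $2\times2$, and $*$ denotes the transpose. We fix real numbers $0<p<n$, a point $\alpha\in(-1,1)$ and an integer $N\ge0$, and we write $q=n-p$. The weight of \cite{GPZ17} is $W=\rho\,V$ on $(-1,1)$, where
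$$
\rho(x)=(1-x^2)^{\frac n2-1},\qquad
V(x)=\begin{pmatrix}px^2+q&-nx\\-nx&qx^2+p\end{pmatrix}.
$$
Since $p+q=n$, we have
\begin{equation}\label{factor}
V=\Psi\Delta\Psi,\qquad\text{with}\quad
\Psi=\begin{pmatrix}x&-1\\-1&x\end{pmatrix},\quad
\Delta=\begin{pmatrix}p&0\\0&q\end{pmatrix}.
\end{equation}
In particular $W$ is positive definite on $(-1,1)$. It is integrable because $n>0$.

For $-1<\beta\le1$ and matrix valued functions $f,g$ we put
$$\langle f,g\rangle_\beta=\int_{-1}^\beta f(x)W(x)g^*(x)\,dx .$$
Then $\langle f,g\rangle_\beta^*=\langle g,f\rangle_\beta$, and $\langle f,Cg\rangle_\beta=\langle f,g\rangle_\beta\,C^*$ for a constant matrix $C$. The space $L^2((-1,\beta),W)$ carries the scalar product $\tr\langle f,g\rangle_\beta$.

Let $\{Q_w\}_{w\in\NN_0}$ be any sequence of matrix polynomials orthonormal for $\langle\,,\rangle_1$, with $Q_w$ of degree $w$ and with invertible leading coefficient. Let $\PP_N$ be the space of matrix polynomials of degree at most $N$. All we need to know about the $Q_w$ is the expansion
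\begin{equation}\label{expansion}
P=\sum_{j=0}^N\langle P,Q_j\rangle_1\,Q_j,\qquad P\in\PP_N .
\end{equation}

Cutting this expansion at $N$, and the interval at $\alpha$, leads to the kernel
$$k(x,y)=\sum_{w=0}^NQ_w^*(x)Q_w(y)$$
and to the time and band limiting operator $S$. It acts from the right on $L^2((-1,\alpha),W)$ by
\begin{equation}\label{S}
(fS)(x)=\int_{-1}^\alpha f(y)W(y)k(x,y)^*\,dy=\sum_{w=0}^N\langle f,Q_w\rangle_\alpha\,Q_w(x).
\end{equation}

\section{Integral and differential operators}

The differential operator of \cite{GPZ17} also acts from the right. It is
$$f\tilde D=f''\,(x^2-1)(x-\alpha)+f'F_1+fF_0,$$
where
\begin{align*}
F_1&=\big((n+3)x^2-\alpha(n+2)x-1\big)I+2(x-\alpha)J,&
J&=\begin{pmatrix}0&1\\1&0\end{pmatrix},\\
F_0&=-N(N+n+2)\,xI+K,&
K&=\begin{pmatrix}\alpha(q-p)&q+1\\p+1&0\end{pmatrix}.
\end{align*}
As its domain we take the matrix functions of class $C^2$ on $[-1,\alpha]$. They form a dense subspace of $L^2((-1,\alpha),W)$ that contains the range of $S$.

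We will prove that $\tilde D$ is symmetric, that it satisfies an identity with the kernel $k$, and that it commutes with $S$. Together these three statements are the main result of \cite{GPZ17}. They follow from the two properties below, whose verification is left to Section \ref{sec-prop}.

\begin{prop}\label{key}
Let $\sigma(x)=(\alpha-x)(1-x^2)^{n/2}$.
\begin{enumerate}
\item[(a)] There is a matrix function $Z=Z^*$, equal to $\rho$ times a polynomial, such that for every twice differentiable $f$
\begin{equation}\label{SL}
(f\tilde D)\,W=\big(\sigma\,(f\Psi)'\big)'\Delta\Psi+fZ .
\end{equation}
\item[(b)] $\tilde D$ maps $\PP_N$ into itself.
\end{enumerate}
\end{prop}

\begin{thm}\label{thm-sym}
Let $\beta=\alpha$ or $\beta=1$. For all $f,g$ of class $C^2$ on $[-1,\beta]$,
$$\langle f\tilde D,g\rangle_\beta=\langle f,g\tilde D\rangle_\beta .$$
\end{thm}

\begin{proof}
Put $u=f\Psi$ and $v=g\Psi$, so that $\Psi g^*=v^*$. Multiply \eqref{SL} on the right by $g^*$ and integrate by parts. The function $\sigma$ is continuous on $[-1,1]$, has an integrable derivative, and vanishes at $-1$, $\alpha$ and $1$. Hence there are no boundary terms, and
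$$\langle f\tilde D,g\rangle_\beta=\int_{-1}^\beta\big(-\sigma\,u'\Delta(v')^*+fZg^*\big)\,dx .$$
Exchanging $f$ and $g$ transposes the right hand side. Therefore $\langle f\tilde D,g\rangle_\beta=\langle g\tilde D,f\rangle_\beta^*=\langle f,g\tilde D\rangle_\beta$.
\end{proof}

In the next statement a subscript indicates the variable on which $\tilde D$ acts.

\begin{thm}\label{thm-kernel}
We have $\big(k(x,y)^*\big)\tilde D_x=\big(k(x,y)\tilde D_y\big)^*$.
\end{thm}

\begin{proof}
Let $L_{wj}=\langle Q_w\tilde D,Q_j\rangle_1$. Proposition \ref{key}(b) with \eqref{expansion}, and Theorem \ref{thm-sym} with $\beta=1$, give respectively
\begin{equation}\label{L}
Q_w\tilde D=\sum_{j=0}^NL_{wj}Q_j\quad\text{and}\quad L_{jw}^*=L_{wj},\qquad 0\le w,j\le N .
\end{equation}
Thus
\begin{align*}
\big(k(x,y)^*\big)\tilde D_x&=\sum_{w,j=0}^NQ_w^*(y)L_{wj}Q_j(x)\\
&=\Big(\sum_{w,j=0}^NQ_j^*(x)L_{jw}Q_w(y)\Big)^*=\big(k(x,y)\tilde D_y\big)^*.\qedhere
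\end{align*}
\end{proof}

\begin{cor}\label{cor-comm}
For every $f$ of class $C^2$ on $[-1,\alpha]$ we have $(f\tilde D)S=(fS)\tilde D$.
\end{cor}

\begin{proof}
By \eqref{S}, Theorem \ref{thm-sym} with $\beta=\alpha$, and \eqref{L},
$$
(f\tilde D)S=\sum_{j=0}^N\langle f,Q_j\tilde D\rangle_\alpha\,Q_j
=\sum_{w,j=0}^N\langle f,Q_w\rangle_\alpha\,L_{wj}Q_j=(fS)\tilde D.\qedhere
$$
\end{proof}

\begin{remark}
The choice of domain is immaterial. Let $T$ be any symmetric operator in $L^2((-1,\alpha),W)$ whose domain contains $\PP_N$ and which agrees with $\tilde D$ there, and let $f$ be in its domain. Testing the symmetry of $T$ against $CQ_j$, for all constant matrices $C$, gives $\langle fT,Q_j\rangle_\alpha=\langle f,Q_j\tilde D\rangle_\alpha$ for $j\le N$. The computation above then shows that $(fT)S=(fS)T$. In particular $S$ commutes with every self-adjoint extension of $\tilde D$ from our domain.
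\end{remark}

\section{Properties of the differential operator}\label{sec-prop}

It remains to prove the two parts of Proposition \ref{key}.

\subsection{The Sturm--Liouville form}

Write $\sigma=\rho a$ and $\sigma'=\rho b$, that is,
$$a=(x^2-1)(x-\alpha),\qquad b=(n+1)x^2-\alpha nx-1 .$$
Then $F_1=bI+2(x-\alpha)(xI+J)$. Since $\Psi=xI-J$ and $J^2=I$, this gives $F_1\Psi=b\Psi+2aI$. As $\Psi'=I$, the product rule yields
$$
\big(\sigma(f\Psi)'\big)'=\rho\,\big(a(f''\Psi+2f')+b(f'\Psi+f)\big)
=\rho\,\big((f\tilde D-fF_0)\Psi+bf\big).
$$
Multiplying on the right by $\Delta\Psi$ and using \eqref{factor}, we obtain \eqref{SL} with
$$Z=\rho\,(F_0V-b\,\Delta\Psi).$$

To see that $Z$ is symmetric, write $[X]=X_{12}-X_{21}$. We have $[V]=0$ and $[\Delta\Psi]=q-p$, while
\begin{equation}\label{skew}
\begin{split}
[F_0V]=[KV]&=-\alpha(q-p)nx+(q+1)(qx^2+p)-(p+1)(px^2+q)\\
&=(q-p)\big((n+1)x^2-\alpha nx-1\big)=(q-p)\,b .
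\end{split}
\end{equation}
Hence $[Z]=0$, which proves (a). \qed

\subsection{The action on polynomials}

For a constant matrix $C$ and $m\in\NN_0$, the polynomial $(Cx^m)\tilde D$ has degree at most $m+1$. Its coefficient of $x^{m+1}$ is
$$\big(m(m-1)+(n+3)m-N(N+n+2)\big)\,C=(m-N)(m+N+n+2)\,C,$$
which vanishes for $m=N$. This proves (b). \qed

\section{Conclusion and outlook}

The commutation of $\tilde D$ and $S$ has been reduced to the scalar identity \eqref{skew} and to the vanishing of one coefficient. The matrix orthogonal polynomials enter only as an orthonormal basis of $\PP_N$.

The same steps lead to $\tilde D$ if it is not known in advance. The expression $\rho^{-1}(\sigma u')'$ is the differential part of the commuting operator for the scalar Gegenbauer weight $\rho$, see \cite{G83}. Substituting $u=f\Psi$ produces the coefficients of $f''$ and $f'$. If $F_0$ is sought of degree at most one, the invariance of $\PP_N$ forces its linear term to be $-N(N+n+2)xI$. Finally, the condition $[KV]=(q-p)b$ for a constant matrix $K$ amounts to
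\begin{gather*}
K_{11}-K_{22}=\alpha(q-p),\\
qK_{12}-pK_{21}=(q-p)(n+1),\qquad pK_{12}-qK_{21}=p-q .
\end{gather*}
For $p\ne q$ these equations determine $K$ up to adding a multiple of the identity.

The question raised at the end of \cite{GPZ17}, on the multiplicities of the spectrum of $\tilde D$ and their role in computing the eigenfunctions of $S$, is not treated here. The form \eqref{SL} may be a convenient starting point for it, since all the coupling between the two components of $f\Psi$ sits in the potential.

\end{document}
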